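\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\BrPic}{BrPic}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fZ}{\mathfrak{Z}}
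\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\ot}{\otimes}
\newcommand{\cten}[1]{\mathbin{\square_{#1}}}

\title[Pivotal structures and braided equivalences]
{Pivotal structures and braided equivalences \\ of the Drinfeld center \\ of an arbitrary tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fZ(\cC)$ be the Drinfeld center of the ind-completion of a tensor category $\cC$. We show that Shimizu's classification of the pivotal structures of the center holds for $\fZ(\cC)$ without assuming that $\cC$ is finite. More generally, for any tensor categories $\cC$ and $\cD$, the groupoid of braided equivalences $\fZ(\cD) \to \fZ(\cC)$ is equivalent to the groupoid of invertible $\cC$-$\cD$-bimodule categories. In particular, $\fZ(\cC)$ is a complete Morita invariant of $\cC$. Examples show that the ind-completion cannot be omitted.
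\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed, and its characteristic is unrestricted. As in \cite{EGNO}, a {\em tensor category} is a $k$-linear abelian rigid monoidal category with simple unit object, finite-dimensional Hom spaces and objects of finite length. It is {\em finite} if it has enough projectives and finitely many simple objects up to isomorphism. Many familiar tensor categories are not finite, for instance the representation categories of algebraic groups of positive dimension. A {\em pivotal structure} of a tensor category $\cC$ is a monoidal isomorphism $\id_{\cC} \to (-)^{**}$.

For tensor autoequivalences $F$ and $G$ of $\cC$, let $\mathscr{J}(F, G)$ consist of the pairs $(\beta, j)$, where $\beta \in \cC$ is invertible and $j: \beta \ot F(-) \ot \beta^* \to G$ is a monoidal natural transformation. We identify $(\beta, j)$ with $(\beta', j')$ when some isomorphism $\beta \to \beta'$ carries $j$ to $j'$, and write $J(F, G)$ for the quotient. Elements of $\mathscr{J}(\id_{\cC}, (-)^{**})$ are called {\em quasi-pivotal structures} \cite{HZ}. For finite $\cC$, Shimizu \cite[Theorems 1.1 and 4.1]{Sh} proved that $J(F, G)$ parametrizes the monoidal natural transformations between the autoequivalences of the Drinfeld center $\cZ(\cC)$ induced by $F$ and $G$. In particular, the quasi-pivotal structures of $\cC$ classify the pivotal structures of $\cZ(\cC)$. Halbig and Zorman \cite{HZ} showed that this classification fails for a certain rigid monoidal category given by generators and relations.

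It also fails for tensor categories: $\cZ(\cC)$ may be pivotal even though $\cC$ has no quasi-pivotal structure (Theorem~\ref{thm:small}). The reason is that too few objects of finite length admit a half-braiding. We therefore pass to the ind-completion $\hC$ of $\cC$ and put
\begin{equation*}
  \fZ(\cC) := \cZ(\hC).
\end{equation*}
For finite $\cC$ this is just the ind-completion of $\cZ(\cC)$, but in general it is much larger \cite[\S2.2]{ES}. If $\cC$ consists of the finite-dimensional comodules over a Hopf algebra with bijective antipode, then $\fZ(\cC)$ consists of all Yetter-Drinfeld modules.

A tensor autoequivalence $F$ of $\cC$ extends to $\hC$ and so induces a braided autoequivalence $\widetilde{F}: (V, \sigma) \mapsto (F(V), \sigma^F)$ of $\fZ(\cC)$. By a {\em pivotal structure} of $\fZ(\cC)$ we mean a monoidal isomorphism from the identity to the functor induced by $(-)^{**}$. Our first result removes the finiteness assumption from Shimizu's theorem.

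\begin{theorem}
  \label{thm:piv}
  Let $\cC$ be any tensor category, and let $F$ and $G$ be tensor autoequivalences of $\cC$. For $(\beta, j) \in \mathscr{J}(F, G)$ and $z = (V, \sigma) \in \fZ(\cC)$, put
  \begin{equation*}
    \Phi(\beta, j)_z = j_V \circ (\sigma^F(\beta) \ot \id_{\beta^*}) \circ (\id_{F(V)} \ot \coev_{\beta}): F(V) \to G(V).
  \end{equation*}
  Then $\Phi$ induces a bijection $J(F, G) \to \Nat_{\ot}(\widetilde{F}, \widetilde{G})$. In particular, the pivotal structures of $\fZ(\cC)$ correspond bijectively to the equivalence classes of quasi-pivotal structures of $\cC$.
\end{theorem}

The same data classify the twists of the braided category $\fZ(\cC)$ (Theorem~\ref{thm:twist}).

The set $J(F, G)$ parametrizes the equivalences between two twisted copies of the regular bimodule category $\cC$. One should therefore ask for a statement about all invertible bimodule categories and all braided equivalences. An invertible $\cC$-$\cD$-bimodule category $\cM$ (see \S\ref{subsec:invertible}) gives a braided equivalence $\alpha_{\cM}: \fZ(\cD) \to \fZ(\cC)$, and our main result reads as follows:

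\begin{theorem}
  \label{thm:brpic}
  Let $\cC$ and $\cD$ be any tensor categories. The assignment $\cM \mapsto \alpha_{\cM}$ is an equivalence between
  \begin{enumerate}
  \item the groupoid of invertible $\cC$-$\cD$-bimodule categories and isomorphism classes of bimodule equivalences, and
  \item the groupoid of $k$-linear braided equivalences $\fZ(\cD) \to \fZ(\cC)$ and monoidal natural isomorphisms.
  \end{enumerate}
\end{theorem}

For fusion categories, this is a theorem of Etingof, Nikshych and Ostrik \cite[Theorem 1.1]{ENO1}; see also \cite[Theorem 3.1]{ENO2}. For finite tensor categories, the corresponding group isomorphism appears in Davydov and Nikshych \cite[Theorem 4.1]{DN}. Ostrik and Utiralova \cite[Corollary 5.14]{OU} proved that the center determines the Morita class of a finite tensor category, and Shimizu and Yadav \cite{SY} recently established the full finite case of Theorem~\ref{thm:brpic}. These last two proofs compare Frobenius-Perron dimensions and use the exactness of simple algebras in finite tensor categories \cite{CSZ}. Our proof uses neither tool.

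We do borrow several ideas. Building $\cM$ from the image in $\cC$ of the canonical (co)algebra of the center of $\cD$ goes back to \cite{ENO1,ENO2}. Working with a simple constituent of this image instead of a direct summand has counterparts in \cite{OU,SY}. The use of Hopf monads together with a theorem of Lyubashenko \cite{Ly} is modeled on \cite{Sh}. The main new step is a direct proof that the bicomodules over the simple constituent form a category equivalent to $\cD$ (Claim~\ref{claim:equiv}).

Section~\ref{sec:prelim} contains background on ind-completions, module categories and comodules. Section~\ref{sec:monad} studies the left adjoint of the forgetful functor $\fZ(\cD) \to \hD$. Theorems~\ref{thm:piv} and~\ref{thm:brpic} are proved in Section~\ref{sec:main}. Section~\ref{sec:appl} treats twists, Morita equivalence, the Brauer-Picard group, and the counterexamples for $\cZ(\cC)$.

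\section{Preliminaries}
\label{sec:prelim}

\subsection{Locally finite categories}

Categories and functors are $k$-linear. In formulas, an object also stands for its identity morphism. The constraints of monoidal categories, module categories and functors between them are usually suppressed.

An essentially small abelian category $\cM$ is {\em locally finite} if its objects have finite length and its Hom spaces are finite-dimensional. Its ind-completion $\hM$ is a Grothendieck category in which every object is the directed union of its subobjects lying in $\cM$. The objects of $\cM$ are exactly the objects of finite length in $\hM$, and also exactly the finitely presentable ones.

We call a functor {\em lex} if it is left exact and preserves filtered colimits. A {\em closed embedding} is an exact, fully faithful lex functor whose essential image is closed under subobjects. The image is then closed under quotients and direct sums as well.

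The Deligne product $\cM \boxtimes \cN$ of locally finite categories is locally finite. We use the following standard properties; see \cite[\S5]{De} and \cite[\S1.11]{EGNO}.
\begin{itemize}
\item[(D1)] One has $\Hom(m \boxtimes n, m' \boxtimes n') = \Hom(m, m') \ot_k \Hom(n, n')$. A bilinear functor on $\cM \times \cN$ that is exact in each variable induces an exact functor on $\cM \boxtimes \cN$.
\item[(D2)] The assignment $W \mapsto \Hom(- \boxtimes -, W)$ identifies $\widehat{\cM \boxtimes \cN}$ with the category of bilinear functors from $\cM^{\op} \times \cN^{\op}$ to vector spaces that are left exact in each variable.
\item[(D3)] The simple objects of $\cM \boxtimes \cN$ are the objects $m \boxtimes n$ with $m$ and $n$ simple. For such $m$ and $n$, the functors $m \boxtimes (-)$ and $(-) \boxtimes n$ are closed embeddings of $\hN$ and $\hM$ into $\widehat{\cM \boxtimes \cN}$.
\end{itemize}
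Here (D2) is the universal property of $\boxtimes$. For (D3), one realizes $\hM$, $\hN$ and $\widehat{\cM \boxtimes \cN}$ as the comodule categories of $k$-coalgebras $A$, $B$ and $A \ot_k B$, and uses that $k$ is algebraically closed.

\subsection{Module categories}

From now on, $\cC$ and $\cD$ are tensor categories. The left dual of $X$ is $X^*$, with $\ev_X: X^* \ot X \to \one$ and $\coev_X: \one \to X \ot X^*$. A {\em module category} is a locally finite category with an action that is exact in each variable. We write $\la$ for left actions and $\ra$ for right actions.

Tensor products and actions extend to the ind-completions, where they are exact and cocontinuous in each variable. If $V \in \hC$ and $m \in \hM$ are nonzero, then so is $V \la m$. Indeed, $V$ contains some nonzero $X \in \cC$, and $\ev_X \la m$ is an epimorphism onto $m$. Hence $V \la (-)$ and $(-) \la m$ are exact and faithful. We write $\Lex_{\cC}(\hM, \hN)$ for the category of lex $\cC$-module functors. The module constraint of such a functor extends uniquely from $\cC$ to $\hC$.

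\begin{lemma}
  \label{lem:auto-exact}
  Let $\cM$ be locally finite. An action of $\hD$ on $\hM$ that is lex in each variable restricts to a structure of a $\cD$-module category on $\cM$.
\end{lemma}
\begin{proof}
  We treat right actions. For $Y \in \cD$, the functor $(-) \ra Y$ has both adjoints, so it is exact. Its right adjoint $(-) \ra Y^*$ preserves filtered colimits, so $(-) \ra Y$ preserves finitely presentable objects. Finally, the natural isomorphism $\Hom(m \ra Y, n) \cong \Hom(m, n \ra Y^*)$ and the left exactness of $n \ra (-)$ show that $m \ra Y$ is right exact in $Y$.
\end{proof}

\begin{lemma}
  \label{lem:act}
  For a right $\cD$-module category $\cM$, the action functor $\widehat{\cM \boxtimes \cD} \to \hM$ is exact and faithful, and has the right adjoint
  \begin{equation*}
    m \mapsto \int^{Y \in \cD} (m \ra Y^*) \boxtimes Y.
  \end{equation*}
  For a left $\cC$-module category $\cM$, the action functor $\widehat{\cC \boxtimes \cM} \to \hM$ has the right adjoint $m \mapsto \int^{Y \in \cC} Y^* \boxtimes (Y \la m)$. In both cases the counit is induced by $\ev_Y$.
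\end{lemma}
\begin{proof}
  The action functor is exact by (D1). It kills no simple object by (D3), so it is faithful. Under (D2), its right adjoint sends $m$ to the functor
  \begin{align*}
    (n, X) \mapsto \Hom(n \ra X, m)
    & \cong \Hom(n, m \ra X^*) \\
    & \cong \int^{Y \in \cD} \Hom(n, m \ra Y^*) \ot_k \Hom(X, Y).
  \end{align*}
  This is the coend of the functors represented by $(m \ra Y^*) \boxtimes Y$, computed among all bilinear functors. Since it lies in the full subcategory described in (D2), it is also the coend there. The left-handed case is the same.
\end{proof}

\subsection{Comodules}

Let $K$ be a coalgebra in $\hC$, and let $\cM$ be a left $\cC$-module category. We write $\hC^K$ for the category of right comodules $(x, \rho_x: x \to x \ot K)$, and ${}^K\hM$ for the category of left comodules $(w, \lambda_w: w \to K \la w)$. Omitting the hat means that the underlying object has finite length. The cotensor product $x \cten{K} w$ is the equalizer of $\rho_x \la w$ and $x \la \lambda_w$. As tensor products and actions are exact, cotensor products are associative and lex in each variable.

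\begin{lemma}
  \label{lem:comod}
  The categories $\hC^K$ and ${}^K\hM$ are the ind-completions of $\cC^K$ and ${}^K\cM$. The functor
  \begin{equation*}
    \Lex_{\cC}(\hC^K, \hM) \to {}^K\hM, \quad H \mapsto (H(K), H(\Delta))
  \end{equation*}
  is an equivalence with quasi-inverse $w \mapsto (-) \cten{K} w$.
\end{lemma}
\begin{proof}
  Let $V \in \cM$ be a subobject of a left comodule $w$. Then $\lambda_w(V) \subset K \la W$ for some subobject $W \in \cM$ of $w$, and $\lambda_w^{-1}(K \la W)$ is a subcomodule lying between $V$ and $W$. The same argument works for right comodules, and the first assertion follows. For the second, apply $H$ to the equalizer $x \to x \ot K \rightrightarrows x \ot K \ot K$ to get $H(x) \cong x \cten{K} H(K)$, and note that $K \cten{K} w \cong w$.
\end{proof}

\subsection{Invertible bimodule categories}
\label{subsec:invertible}

We call a $\cC$-$\cD$-bimodule category $\cM$ {\em invertible} if both functors
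\begin{equation}
  \label{eq:invertible}
  \hD \to \Lex_{\cC}(\hM, \hM), \quad d \mapsto (-) \ra d,
  \qquad
  \hC \to \Lex_{\cD}(\hM, \hM), \quad V \mapsto V \la (-)
\end{equation}
are equivalences. For finite categories, passing to adjoint functors turns this into the usual double centralizer criterion ({\it cf}. \cite[Proposition 4.2]{ENO1}).

A full subcategory of $\hM$ is {\em stable} if it is closed under direct sums, subquotients and both actions. We call $\cM$ {\em minimal} if $\cM \ne 0$ and $\hM$ is the only nonzero stable subcategory.

\begin{lemma}
  \label{lem:minimal}
  If one of the functors \eqref{eq:invertible} is an equivalence, then $\cM$ is minimal.
\end{lemma}
\begin{proof}
  Clearly $\cM \ne 0$. Let $\cI \ne 0$ be stable, and let $t(m)$ be the largest subobject of $m$ lying in $\cI$. The functor $t$ is left exact. It preserves filtered colimits, because $\cI$ is generated by finitely presentable objects.

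  For $X \in \cC$, we have $X \la t(m) \subset t(X \la m)$. Conversely, a morphism $n \to X \la m$ with $n \in \cI$ corresponds to a morphism $X^* \la n \to m$, which factors through $t(m)$. Thus $t(X \la m) = X \la t(m)$, and similarly for the right action. Hence $t$ is a nonzero subobject of the identity functor in both targets of \eqref{eq:invertible}. Since $\one$ is simple, $t$ is the identity.
\end{proof}

\section{The central Hopf monad}
\label{sec:monad}

\subsection{The left adjoint of the forgetful functor}

An object $z$ of $\fZ(\cD)$ is an object $Uz \in \hD$ with a natural isomorphism $\sigma_z(d): Uz \ot d \to d \ot Uz$ that is multiplicative in $d \in \hD$. It suffices to give $\sigma_z$ on $\cD$. The braiding is $c_{z, z'} = \sigma_z(Uz')$. The category $\fZ(\cD)$ is abelian and cocomplete, and the forgetful functor $U$ is exact, faithful and cocontinuous.

The left adjoint $L$ of $U$ is given by the formulas of \cite{DS,BV}. Namely,
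\begin{equation*}
  UL(V) = \int^{Y \in \cD} Y^* \ot V \ot Y \quad (V \in \hD)
\end{equation*}
with structure morphisms $i_V(Y): Y^* \ot V \ot Y \to UL(V)$, and
\begin{equation}
  \label{eq:half-br-L}
  \sigma_{L(V)}(X) \circ (i_V(Y) \ot X)
  = (X \ot i_V(Y \ot X)) \circ (\coev_X \ot Y^* \ot V \ot Y \ot X)
\end{equation}
for $X, Y \in \cD$. The unit is $\eta_V = i_V(\one)$, and the counit $\epsilon_z: LUz \to z$ is given by
\begin{equation}
  \label{eq:counit}
  \epsilon_z \circ i_{Uz}(Y) = (\ev_Y \ot Uz) \circ (Y^* \ot \sigma_z(Y)).
\end{equation}

The functor $L$ is oplax monoidal. Its constraint $L_2(V, W): L(V \ot W) \to L(V) \ot L(W)$ is adjoint to $\eta_V \ot \eta_W$, and satisfies
\begin{gather}
  \label{eq:L2}
  L_2(V, W) \circ i_{V \ot W}(Y)
  = (i_V(Y) \ot i_W(Y)) \circ (Y^* \ot V \ot \coev_Y \ot W \ot Y), \\
  \label{eq:eps-mult}
  \epsilon_{z \ot z'} = (\epsilon_z \ot \epsilon_{z'}) \circ L_2(Uz, Uz').
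\end{gather}
The Hopf operators \cite{BLV}
\begin{equation}
  \label{eq:Hopf-op}
  \begin{aligned}
    (L(V) \ot \epsilon_z) \circ L_2(V, Uz) & : L(V \ot Uz) \to L(V) \ot z, \\
    (\epsilon_z \ot L(V)) \circ L_2(Uz, V) & : L(Uz \ot V) \to z \ot L(V)
  \end{aligned}
\end{equation}
are invertible, because on the terms of the coends they are induced by $\sigma_z(Y)$ and $\sigma_z(Y^*)^{-1}$, respectively.

\begin{lemma}
  \label{lem:L-exact}
  The functor $L$ is exact and faithful. Every $d \in \hD$ fits into an exact sequence $0 \to d \to Uz \to Uz'$ in $\hD$ that is functorial in $d$.
\end{lemma}
\begin{proof}
  The object $S = \int^{Y} Y^* \boxtimes Y$ of the ind-completion of the tensor category $\cD \boxtimes \cD$ is nonzero by Lemma~\ref{lem:act}. The functor $UL$ is the composite of $V \mapsto S \ot (V \boxtimes \one)$ and the action functor $\widehat{\cD \boxtimes \cD} \to \hD$, both of which are exact and faithful. It follows that $\eta$ is a monomorphism. Take $z = L(d)$ and $z' = L(\operatorname{Coker} \eta_d)$.
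\end{proof}

\begin{remark}
  If $\cD$ is finite, then $UL$ preserves $\cD$. As $z$ is a quotient of $LUz$, the category $\fZ(\cD)$ is then the ind-completion of $\cZ(\cD)$. Thus Theorem~\ref{thm:piv} contains \cite[Theorem 4.1]{Sh}.
\end{remark}

\subsection{The canonical coalgebra}

The object $P := L(\one)$ is a coalgebra in $\fZ(\cD)$ with comultiplication $\Delta = L_2(\one, \one)$ and counit $\epsilon_{\one}$, and $L_2$ makes each $L(d)$ a $P$-bicomodule. We have
\begin{equation}
  \label{eq:cocomm}
  c_{P, P} \circ \Delta = \Delta,
\end{equation}
since both sides are adjoint to $\eta_{\one} \ot \eta_{\one}$. For $d \in \hD$, put
\begin{equation*}
  \delta_d = \sigma_P(d) \circ (\eta_{\one} \ot d): d \to d \ot UP.
\end{equation*}
For $\cM = \cD$, the next lemma is due to Lyubashenko \cite[Corollary 2.7.2]{Ly}.

\begin{lemma}
  \label{lem:Lyu}
  For a right $\cD$-module category $\cM$, the assignment
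  \begin{equation*}
    m \boxtimes d \mapsto (m \ra d, m \ra \delta_d)
  \end{equation*}
  defines an equivalence from $\widehat{\cM \boxtimes \cD}$ to the category of right $UP$-comodules in $\hM$.
\end{lemma}
\begin{proof}
  The action functor is an exact faithful left adjoint by Lemma~\ref{lem:act}, so it is comonadic by Beck's theorem. The counit of the adjunction is induced by $\ev$, and the unit at $m \boxtimes Y$ by $(m \ra \coev_Y) \boxtimes Y$. By \eqref{eq:L2}, the comonad is therefore $(-) \ra UP$. The coaction on $m \ra Y$ is induced by $(Y \ot i_{\one}(Y)) \circ (\coev_Y \ot Y)$, which equals $\delta_Y$ by \eqref{eq:half-br-L}.
\end{proof}

\subsection{An action on comodules}

Let $T: \fZ(\cD) \to \hC$ be an exact cocontinuous strong monoidal functor. Then $K := TP$ is a coalgebra in $\hC$. It is nonzero, since its counit is an epimorphism. We put
\begin{equation*}
  x \ra d := x \cten{K} TL(d) \quad (x \in \hC^K,\ d \in \hD).
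\end{equation*}
The following is a form of the fundamental theorem for Hopf modules ({\it cf}. \cite[\S6]{BLV}).

\begin{lemma}
  \label{lem:action}
  This operation and the left action $V \la x = V \ot x$ make $\cC^K$ a $\cC$-$\cD$-bimodule category. The morphism $x \ot T\epsilon_z$ restricts to a natural isomorphism $\mu_{x, z}: x \ra Uz \to x \ot Tz$ in $\hC$, and
  \begin{equation}
    \label{eq:mu-mult}
    \mu_{x, z \ot z'} = (\mu_{x, z} \ot Tz') \circ \mu_{x \ra Uz, z'}.
  \end{equation}
\end{lemma}
\begin{proof}
  The first operator of \eqref{eq:Hopf-op} identifies the left $P$-comodule $LUz$ with the cofree comodule $P \ot z$, and $\epsilon_z$ with $\epsilon_{\one} \ot z$. Hence $\mu_{x, z}$ is invertible.

  By coassociativity, $TL_2(d, d')$ induces a morphism of bicomodules
  \begin{equation*}
    TL(d \ot d') \to TL(d) \cten{K} TL(d').
  \end{equation*}
  It is invertible for $d' = Uz$, because its composite with $\mu_{TL(d), z}$ is the image under $T$ of a Hopf operator. Both sides are left exact in $d'$, so it is invertible for all $d'$ by Lemma~\ref{lem:L-exact}. Thus $TL$ is a lex strong monoidal functor from $\hD$ to the category of $K$-bicomodules. The first assertion now follows from Lemma~\ref{lem:auto-exact}, and \eqref{eq:mu-mult} follows from \eqref{eq:eps-mult}.
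\end{proof}

Although $\fZ(\cD)$ is not rigid, it retains the following consequence of rigidity.

\begin{lemma}
  \label{lem:auto-inv}
  Let $T, T': \fZ(\cD) \to \hC$ be exact cocontinuous strong monoidal functors. Then any monoidal natural transformation $h: T \to T'$ is an isomorphism.
\end{lemma}
\begin{proof}
  The coalgebra morphism $h_P$ gives a functor $H: \hC^{TP} \to \hC^{T'P}$. The morphisms $x \ot h_{L(d)}$ restrict to morphisms $s_{x, d}: H(x \ra d) \to H(x) \ra d$, which are natural, unital and multiplicative in $d$. For $Y \in \cD$, the zigzag identities show that
  \begin{equation*}
    (H(x \ra Y) \ra \ev_Y) \circ (s_{x \ra Y, Y^*} \ra Y) \circ (H(x \ra \coev_Y) \ra Y)
  \end{equation*}
  is inverse to $s_{x, Y}$. Taking filtered colimits, we see that every $s_{x, d}$ is invertible. The isomorphisms $\mu$ identify $s_{x, Uz}$ with $x \ot h_z$. Choosing $x \ne 0$, we conclude that $h_z$ is invertible.
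\end{proof}

\section{Braided equivalences and pivotal structures}
\label{sec:main}

\subsection{Main result}

Fix a braided equivalence $\alpha: \fZ(\cD) \to \fZ(\cC)$, and write $\alpha(z) = (Tz, \tau_z)$. Then $T: \fZ(\cD) \to \hC$ is exact, cocontinuous and strong monoidal. That $\alpha$ is braided means that $\tau_z(Tz') = T(c_{z, z'})$. We keep the notation $U$, $L$, $P$ and $K = TP$ of Section~\ref{sec:monad}.

An {\em $\alpha$-structure} on a $\cC$-$\cD$-bimodule category $\cM$ is a natural isomorphism
\begin{equation*}
  \theta_{z, m}: Tz \la m \to m \ra Uz \quad (z \in \fZ(\cD),\ m \in \hM)
\end{equation*}
such that, for all $V \in \hC$, $d \in \hD$ and $z, z' \in \fZ(\cD)$,
\begin{align}
  \label{eq:th1}
  \theta_{z, V \la m} & = (V \la \theta_{z, m}) \circ (\tau_z(V) \la m), \\
  \label{eq:th2}
  \theta_{z, m \ra d} & = (m \ra \sigma_z(d)) \circ (\theta_{z, m} \ra d), \\
  \label{eq:th3}
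  \theta_{z \ot z', m} & = (\theta_{z, m} \ra Uz') \circ (Tz \la \theta_{z', m}).
\end{align}
The last equation forces $\theta_{\one, m} = \id$. We call the pair $(\cM, \theta)$ an {\em $\alpha$-bimodule}.

For $\alpha$-bimodules $\cM$ and $\cN$ and a functor $H \in \Lex_{\cC}(\hM, \hN)$, we set
\begin{equation}
  \label{eq:def-f}
  f_{m, z} = \theta_{z, H(m)} \circ H(\theta_{z, m})^{-1}: H(m \ra Uz) \to H(m) \ra Uz.
\end{equation}
An {\em $\alpha$-functor} is a lex bimodule functor whose right module constraint at $(m, Uz)$ is $f_{m, z}$. An {\em $\alpha$-equivalence} is an $\alpha$-functor that is an equivalence. We prove Theorem~\ref{thm:brpic} in the following form:

\begin{theorem}
  \label{thm:main}
  There exists an invertible $\alpha$-bimodule. Any two invertible $\alpha$-bimodules are related by an $\alpha$-equivalence, which is unique up to isomorphism of bimodule functors. Moreover, an $\alpha$-bimodule is invertible if and only if it is minimal.
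\end{theorem}

\subsection{Outline of this section}

In \S\ref{subsec:coaction} we show that $K$ coacts on every object of an $\alpha$-bimodule, and that this coaction controls the right action. In \S\ref{subsec:construction} we choose a simple subcomodule $E$ of $K$, make $\cC^E$ an $\alpha$-bimodule, and compute its module endofunctors. In \S\ref{subsec:uniqueness} we embed $\cC^E$ into every nonzero $\alpha$-bimodule and deduce Theorem~\ref{thm:main}. The theorems of the introduction follow in \S\ref{subsec:proofs}.

\subsection{The canonical coaction}
\label{subsec:coaction}

We first note that one of the axioms is redundant.

\begin{lemma}
  \label{lem:braided}
  Suppose for the moment that $\alpha$ is only a monoidal equivalence. Let $\cM \ne 0$, and let $\theta$ be a natural isomorphism satisfying \eqref{eq:th1} and \eqref{eq:th3}. Then \eqref{eq:th2} holds if and only if $\alpha$ is braided.
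\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:L-exact}, it is enough to test \eqref{eq:th2} at $d = Uz'$. Precompose both sides with the isomorphism $Tz \la \theta_{z', m}$. By naturality, \eqref{eq:th1} and \eqref{eq:th3}, the left-hand side becomes
  \begin{equation*}
    (\theta_{z', m} \ra Uz) \circ \theta_{z, Tz' \la m}
    = \theta_{z' \ot z, m} \circ (\tau_z(Tz') \la m),
  \end{equation*}
  and the right-hand side becomes
  \begin{equation*}
    (m \ra c_{z, z'}) \circ \theta_{z \ot z', m}
    = \theta_{z' \ot z, m} \circ (T(c_{z, z'}) \la m). \qedhere
  \end{equation*}
\end{proof}

For an $\alpha$-bimodule $\cM$ and $m \in \hM$, we define
\begin{equation*}
  \kappa_m = \theta_{P, m}^{-1} \circ (m \ra \eta_{\one}): m \to K \la m.
\end{equation*}
This morphism is natural in $m$, and \eqref{eq:th1} gives
\begin{equation}
  \label{eq:kappa}
  \kappa_{V \la m} = (\tau_P(V)^{-1} \la m) \circ (V \la \kappa_m).
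\end{equation}

\begin{lemma}
  \label{lem:Gamma}
  For an $\alpha$-bimodule $\cM$, there is an equivalence
  \begin{equation*}
    \widehat{\cM \boxtimes \cD} \to {}^K\hM,
    \quad m \boxtimes d \mapsto \Gamma_m(d) := (m \ra d, \kappa_m \ra d).
  \end{equation*}
  In particular, $\Gamma_m: \hD \to {}^K\hM$ is a closed embedding if $m$ is simple.
\end{lemma}
\begin{proof}
  Given $\lambda: m \to K \la m$, put $\rho = \theta_{P, m} \circ \lambda$. Naturality, \eqref{eq:th2} and \eqref{eq:th3} yield
  \begin{align*}
    (\rho \ra UP) \circ \rho
    & = \theta_{P, m \ra UP} \circ (K \la \rho) \circ \lambda \\
    & = (m \ra c_{P, P}) \circ \theta_{P \ot P, m} \circ (K \la \lambda) \circ \lambda.
  \end{align*}
  On the other hand, \eqref{eq:cocomm} yields
  \begin{equation*}
    (m \ra \Delta) \circ \rho = (m \ra c_{P, P}) \circ \theta_{P \ot P, m} \circ (\Delta \la m) \circ \lambda.
  \end{equation*}
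  Thus $\lambda$ is coassociative if and only if $\rho$ is. The counit axioms and the morphisms correspond by the naturality of $\theta$. Hence ${}^K\hM$ is isomorphic to the category of right $UP$-comodules in $\hM$. By \eqref{eq:th2}, the morphism $\kappa_m \ra d$ corresponds to $m \ra \delta_d$. Now apply Lemma~\ref{lem:Lyu} and (D3).
\end{proof}

\begin{lemma}
  \label{lem:functor}
  Let $\cM$ and $\cN$ be $\alpha$-bimodules. A functor $H \in \Lex_{\cC}(\hM, \hN)$ can be made an $\alpha$-functor if and only if $H(\kappa_m) = \kappa_{H(m)}$ for all $m$. Every morphism of left module functors between $\alpha$-functors is a morphism of bimodule functors.
\end{lemma}
\begin{proof}
  The isomorphism \eqref{eq:def-f} is natural in $m$ and $z$. By \eqref{eq:th1}, it satisfies $f_{V \la m, z} = V \la f_{m, z}$. Its naturality with respect to $\theta_{z, m}$ therefore reads
  \begin{equation*}
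    f_{m \ra Uz, z'} \circ H(\theta_{z, m} \ra Uz')
    = (H(\theta_{z, m}) \ra Uz') \circ (Tz \la f_{m, z'}).
  \end{equation*}
  Together with \eqref{eq:th3}, this gives
  \begin{equation}
    \label{eq:f-mult}
    f_{m, z \ot z'} = (f_{m, z} \ra Uz') \circ f_{m \ra Uz, z'}.
  \end{equation}

  The condition on $\kappa$ says exactly that $f$ is natural with respect to the morphism $\eta_{\one}: U\one \to UP$ of $\hD$. It is thus necessary. Suppose that it holds. By \eqref{eq:f-mult}, $f$ is natural with respect to $Uz \ot \eta_{\one}: Uz \to U(z \ot P)$. The second operator of \eqref{eq:Hopf-op} identifies this morphism with the unit $\eta_{Uz}$, so every morphism $Uz \to Uz'$ of $\hD$ has the form $U(g) \circ (Uz \ot \eta_{\one})$. Hence $f$ is natural with respect to all such morphisms.

  Both $H(m \ra d)$ and $H(m) \ra d$ are left exact in $d$. By Lemma~\ref{lem:L-exact}, $f$ extends uniquely to a natural isomorphism between them. The axioms of a bimodule functor hold on objects of the form $Uz$, as we have just seen. They hold in general because every $d$ embeds in such an object. The last assertion likewise reduces to $d = Uz$, where it is clear from \eqref{eq:def-f}.
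\end{proof}

\subsection{Construction of the bimodule category}
\label{subsec:construction}

On the bimodule category $\cC^K$ of Lemma~\ref{lem:action}, we put $\theta_{z, x} = \mu_{x, z}^{-1} \circ \tau_z(x)$.

\begin{claim}
  This is an $\alpha$-structure, and $\kappa_x = \tau_P(x)^{-1} \circ \rho_x$.
\end{claim}
\begin{proof}
  We first check that $\theta_{z, x}$ is colinear. We have
  \begin{equation*}
    c_{z, P} \circ (\epsilon_z \ot P) \circ L_2(Uz, \one) = (P \ot \epsilon_z) \circ L_2(\one, Uz),
  \end{equation*}
  since both sides are adjoint to $\eta_{\one} \ot Uz$. Apply $x \ot T(-)$ and restrict to the cotensor product. As $T(c_{z, P}) = \tau_z(K)$, we obtain
  \begin{equation*}
    (x \ot \tau_z(K)) \circ (\mu_{x, z} \ot K) \circ \rho_{x \ra Uz} = (\rho_x \ot Tz) \circ \mu_{x, z}.
  \end{equation*}
  By the naturality of $\tau_z$, the same equation holds with $\tau_z(x)$ and $Tz \ot \rho_x$ in place of $\mu_{x, z}$ and $\rho_{x \ra Uz}$. Hence $\theta_{z, x}$ is colinear.

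  Equation \eqref{eq:th1} follows from the multiplicativity of $\tau_z(-)$. Equation \eqref{eq:th3} follows from \eqref{eq:mu-mult}, the naturality of $\mu$, and $\tau_{z \ot z'}(x) = (\tau_z(x) \ot Tz') \circ (Tz \ot \tau_{z'}(x))$. Equation \eqref{eq:th2} then holds by Lemma~\ref{lem:braided}. Finally, $\mu_{x, P} \circ (x \ra \eta_{\one}) = \rho_x$, because the unit constraint $x \to x \cten{K} K$ is $\rho_x$ and $\epsilon_P \circ L(\eta_{\one}) = \id_P$.
\end{proof}

Choose a simple subobject $E$ of $K$ in $\hC^K$. By Lemma~\ref{lem:comod}, it exists and its underlying object lies in $\cC$. We have $\Delta(E) \subset E \ot K$. The claim and \eqref{eq:cocomm} give $\kappa_K = \Delta$, so the naturality of $\kappa$ also gives $\Delta(E) \subset K \ot E$. Thus $E$ is a subcoalgebra of $K$, and $\kappa_E$ is its comultiplication.

We regard $E$-comodules as those $K$-comodules whose coaction factors through $E$. Then $\hC^E$ consists of the subobjects of the comodules $V \ot E$ with $V \in \hC$. It is closed under the left action. It is closed under the right action too, since $x \ra d$ embeds in some $x \ra Uz \cong Tz \la x$. Hence $\cC^E$ is an $\alpha$-bimodule.

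The functor $\Gamma_E$ takes values in the category ${}^E\hC^E$ of $E$-bicomodules. Under Lemma~\ref{lem:comod}, it is the first functor of \eqref{eq:invertible} for $\cM = \cC^E$.

\begin{claim}
  \label{claim:equiv}
  The functor $\Gamma_E: \hD \to {}^E\hC^E$ is an equivalence.
\end{claim}
\begin{proof}
  It is a closed embedding by Lemma~\ref{lem:Gamma}. So it suffices to show that every $E$-bicomodule $w$ in $\cC$ is a subquotient of some $\Gamma_E(Uz)$.

  The dual of the right comodule $E$ is a left $E$-comodule $E^*$, with coaction
  \begin{equation*}
    \lambda = (E \ot \Delta^*) \circ (\coev_E \ot E^*).
  \end{equation*}
  Equivalently, $(E \ot \ev_E) \circ (\lambda \ot E) = (\ev_E \ot E) \circ (E^* \ot \Delta)$. Let $V \in \cC$ be the underlying object of $w$, and consider
  \begin{equation*}
    w \xleftarrow{\ (\ev_E \ot w) \circ (E^* \ot \lambda_w) \ } E^* \ot w
    \xrightarrow{\ E^* \ot \rho_w \ } E^* \ot V \ot E.
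  \end{equation*}
  Here $E$ coacts on the tensor products through their first and last factors. Both arrows are morphisms of bicomodules by the bicomodule axioms of $w$. By the counit axioms, the first is an epimorphism and the second is a monomorphism. It remains to embed $E^* \ot V \ot E$ into some $\Gamma_E(Uz)$.

  Let $L'$ be the left adjoint of $\fZ(\cC) \to \hC$, with structure morphisms $i'_V(Y)$. Choose $z$ with $\alpha(z) \cong L'(V)$, and identify these two objects. By naturality and \eqref{eq:th1}, $\theta_{z, E}$ identifies $\Gamma_E(Uz)$ with $Tz \ot E$, with right coaction $Tz \ot \Delta$ and left coaction
  \begin{equation*}
    \lambda' = (\tau_z(E) \ot E) \circ (Tz \ot \Delta).
  \end{equation*}
  Define
  \begin{equation*}
    \phi = (i'_V(E) \ot E) \circ (E^* \ot V \ot \Delta): E^* \ot V \ot E \to Tz \ot E.
  \end{equation*}
  This morphism is right colinear. Put $\Delta^{(3)} = (\Delta \ot E) \circ \Delta$. By \eqref{eq:half-br-L} and the dinaturality of $i'_V$ with respect to $\Delta: E \to E \ot E$, we have
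  \begin{align*}
    \lambda' \circ \phi
    & = (E \ot i'_V(E \ot E) \ot E) \circ (\coev_E \ot E^* \ot V \ot \Delta^{(3)}) \\
    & = (E \ot i'_V(E) \ot E) \circ (\lambda \ot V \ot \Delta)
    = (E \ot \phi) \circ (\lambda \ot V \ot E).
  \end{align*}
  So $\phi$ is left colinear as well.

  To see that $\phi$ is a monomorphism, consider the morphism
  \begin{equation*}
    \phi_0: E^* \boxtimes E \xrightarrow{\ E^* \boxtimes \Delta \ } E^* \boxtimes (E \la E)
    \longrightarrow \int^{Y \in \cC} Y^* \boxtimes (Y \la E)
  \end{equation*}
  in the ind-completion of $\cC \boxtimes \cC^E$. Since $E$ is simple in $\cC^E$, property (D3) shows that the kernel of $\phi_0$ is $W \boxtimes E$ for some subobject $W$ of $E^*$. Under the adjunction of Lemma~\ref{lem:act}, $\phi_0$ corresponds to $(\ev_E \ot E) \circ (E^* \ot \Delta)$, which must then vanish on $W \ot E$. Composing with the counit of $E$, we find that $\ev_E$ vanishes on $W \ot E$. Hence $W = 0$, and $\phi_0$ is a monomorphism. The cocontinuous functor $X \boxtimes x \mapsto X \ot V \ot x$ is exact by (D1) and sends $\phi_0$ to $\phi$. This proves the claim.
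\end{proof}

\subsection{Uniqueness}
\label{subsec:uniqueness}

\begin{claim}
  \label{claim:embed}
  For every $\alpha$-bimodule $\cN \ne 0$, there is an $\alpha$-functor $H: \hC^E \to \hN$ that is a closed embedding.
\end{claim}
\begin{proof}
  Take $0 \ne n_0 \in \cN$. By Lemma~\ref{lem:Gamma} and (D3), the nonzero left $E$-comodule $E \la n_0$ has a subcomodule $\Gamma_n(Y)$ with $n$ and $Y$ simple. The composite of $\kappa_n$ with the projection $K \la n \to (K/E) \la n$ is then killed by the faithful functor $(-) \ra Y$. So $(n, \kappa_n)$ is a left $E$-comodule. We put $H = (-) \cten{E} n$.

  The equation $H(\kappa_x) = \kappa_{H(x)}$ holds for $x = E$, since $\kappa_E = \Delta$. It holds for $x = V \ot E$ by \eqref{eq:kappa}, and then for all subobjects of these by naturality. Thus $H$ is an $\alpha$-functor by Lemma~\ref{lem:functor}. The induced functor $H': {}^E\hC^E \to {}^E\hN$ on left comodules consequently satisfies $H' \Gamma_E \cong \Gamma_n$. By Claim~\ref{claim:equiv} and Lemma~\ref{lem:Gamma}, $H'$ is a closed embedding.

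  We transfer this property to $H$. The functor $x \mapsto E \la H(x) = H'(E \la x)$ is exact, and $E \la (-)$ is exact and faithful. Hence $H$ is exact. For $w \in {}^E\hC^E$ and $x \in \hC^E$, the map induced by $H$ is the composite bijection
  \begin{align*}
    \Hom_{\hC^E}(w, x) & \cong \Hom_{{}^E\hC^E}(w, E \la x) \\
    & \cong \Hom_{{}^E\hN}(H'(w), E \la H(x)) \cong \Hom_{\hN}(H(w), H(x)).
  \end{align*}
  The counit $E \to \one$ is nonzero, so every $x$ is a quotient of $E \la x$. Therefore every object of $\hC^E$ is the cokernel of a morphism between objects underlying bicomodules, and $H$ is fully faithful.

  Finally, let $y \subset H(x)$. Then $E \la y$ is a subcomodule of $H'(E \la x)$, so it is isomorphic to some $H'(w)$. The object $y$ is the image of the morphism $H(w) \cong E \la y \to H(x)$ given by the counit. As $H$ is full and exact, $y$ lies in its essential image.
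\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The image of the functor in Claim~\ref{claim:embed} is stable. Hence every minimal $\alpha$-bimodule is $\alpha$-equivalent to $\cC^E$.

  Now we exchange the two sides. Inverting half-braidings identifies $\fZ(\cC^{\rev})$ with $\fZ(\cC)^{\rev}$, where $\rev$ reverses the tensor product. So $\alpha^{-1}$ gives a braided equivalence $\alpha': \fZ(\cC^{\rev}) \to \fZ(\cD^{\rev})$. A $\cD^{\rev}$-$\cC^{\rev}$-bimodule category is the same as a $\cC$-$\cD$-bimodule category. The assignment $\theta \mapsto \theta^{-1}$ matches $\alpha'$-structures with $\alpha$-structures, interchanging \eqref{eq:th1} and \eqref{eq:th2}. Claim~\ref{claim:equiv} for $\alpha'$ thus provides an $\alpha$-bimodule $\cN$ for which the second functor of \eqref{eq:invertible} is an equivalence. By Lemma~\ref{lem:minimal}, $\cN$ is minimal, so it is equivalent to $\cC^E$. Therefore $\cC^E$ is invertible. As invertible $\alpha$-bimodules are minimal, only the uniqueness of the $\alpha$-equivalence is left to prove.

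  Let $H$ be an $\alpha$-autoequivalence of $\hC^E$, and put $n = H(E)$. Then $H(\Delta) = \kappa_n$, so $\Gamma_n(\one)$ is an $E$-bicomodule. By Claim~\ref{claim:equiv}, it is isomorphic to $\Gamma_E(d)$ for some $d$. Lemma~\ref{lem:Gamma} gives $n \boxtimes \one \cong E \boxtimes d$, and so the simple objects $n$ and $E$ are isomorphic. Since $\kappa$ is natural, $(H(E), H(\Delta)) \cong (E, \Delta)$ as left comodules. By Lemmas~\ref{lem:comod} and~\ref{lem:functor}, $H$ is isomorphic to the identity as a bimodule functor.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:piv} and~\ref{thm:brpic}}
\label{subsec:proofs}

Let $\cM$ be an invertible $\cC$-$\cD$-bimodule category. We define $\alpha_{\cM}$ as in \cite{ENO1}. By \eqref{eq:invertible}, a lex left module endofunctor of $\hM$ has the form $(-) \ra d$, and a compatible right module structure on it amounts to a half-braiding of $d$. So $\fZ(\cD)$ is equivalent to the category of lex bimodule endofunctors of $\hM$. By symmetry, so is $\fZ(\cC)$.

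We obtain an equivalence $\alpha_{\cM}: \fZ(\cD) \to \fZ(\cC)$ and a natural isomorphism $\theta^{\cM}$ satisfying \eqref{eq:th1} and \eqref{eq:th2}. The right-hand side of \eqref{eq:th3} is again an isomorphism of bimodule functors, so $\alpha_{\cM}$ has a unique monoidal structure for which \eqref{eq:th3} holds. It is braided by Lemma~\ref{lem:braided}. By construction, for any braided equivalence $\alpha$, the formula
\begin{equation}
  \label{eq:theta-h}
  \theta_{z, m} = \theta^{\cM}_{z, m} \circ (h_z \la m)
\end{equation}
gives a bijection between the monoidal isomorphisms $h: \alpha \to \alpha_{\cM}$ and the $\alpha$-structures $\theta$ on $\cM$.

A bimodule equivalence $H: \cM \to \cN$ transports $\theta^{\cM}$ to the unique $\alpha_{\cM}$-structure on $\cN$ for which $H$ is an $\alpha_{\cM}$-equivalence. By \eqref{eq:theta-h}, this structure corresponds to a monoidal isomorphism $\alpha_H: \alpha_{\cM} \to \alpha_{\cN}$. It depends only on the isomorphism class of $H$ and is compatible with composition. This defines the functor of Theorem~\ref{thm:brpic}.

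\begin{proof}[Proof of Theorem~\ref{thm:brpic}]
  The functor is essentially surjective by \eqref{eq:theta-h} and the existence part of Theorem~\ref{thm:main}. A monoidal isomorphism $h: \alpha_{\cM} \to \alpha_{\cN}$ makes $\cN$ an $\alpha_{\cM}$-bimodule, and $\alpha_H = h$ holds precisely when $H$ is an $\alpha_{\cM}$-equivalence. By Theorem~\ref{thm:main}, there is exactly one such $H$ up to isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:piv}]
  Let $\cC_F$ be the left module category $\cC$ with the right action $m \ra X = m \ot F(X)$. It is invertible by Lemma~\ref{lem:comod} with $K = \one$ and its mirror image. The half-braidings $\sigma^F$ form an $\widetilde{F}$-structure on it, so we may take $\alpha_{\cC_F} = \widetilde{F}$.

  Up to isomorphism, a left module equivalence $H: \cC_G \to \cC_F$ is $(-) \ot \beta$ for an invertible object $\beta$. A compatible right module constraint has the form $m \ot p_X^{-1}$, where $p_X: \beta \ot F(X) \to G(X) \ot \beta$ is a natural isomorphism with
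  \begin{equation}
    \label{eq:p-mult}
    p_{X \ot Y} = (G(X) \ot p_Y) \circ (p_X \ot F(Y)).
  \end{equation}
  Put $j_X = (G(X) \ot \coev_{\beta}^{-1}) \circ (p_X \ot \beta^*)$. Since $\coev_{\beta}^{-1} \ot \beta = \beta \ot \ev_{\beta}$, equation \eqref{eq:p-mult} says that $j$ is monoidal. Moreover, $j$ is invertible for every $(\beta, j) \in \mathscr{J}(F, G)$, by the rigidity of $\cC$. Hence $J(F, G)$ is the set of isomorphism classes of bimodule equivalences $\cC_G \to \cC_F$.

  Let $h = \alpha_H: \widetilde{G} \to \widetilde{F}$ and $z = (V, \sigma)$. Evaluating \eqref{eq:def-f} at $m = \one$ gives $p_V^{-1} = \sigma^F(\beta) \circ (h_z \ot \beta)$, that is,
  \begin{equation}
    \label{eq:h-inverse}
    h_z^{-1} \ot \beta = p_V \circ \sigma^F(\beta).
  \end{equation}
  Tensoring with $\beta^*$ and conjugating by $\coev_{\beta}$, we get $h_z^{-1} = \Phi(\beta, j)_z$. By Theorem~\ref{thm:brpic}, $\Phi$ is a bijection from $J(F, G)$ onto the set of monoidal isomorphisms $\widetilde{F} \to \widetilde{G}$. By Lemma~\ref{lem:auto-inv}, this set is all of $\Nat_{\ot}(\widetilde{F}, \widetilde{G})$.
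\end{proof}

\section{Further applications and remarks}
\label{sec:appl}

\subsection{Twists}

Our definition of a pivotal structure of $\fZ(\cC)$ refers to $\cC$. It has an intrinsic reformulation. A {\em twist} of a braided category is a natural automorphism $\vartheta$ of the identity functor with $\vartheta_{z \ot z'} = c_{z', z} \circ c_{z, z'} \circ (\vartheta_z \ot \vartheta_{z'})$.

\begin{theorem}
  \label{thm:twist}
  The twists of $\fZ(\cC)$ correspond bijectively to its pivotal structures, and hence to the equivalence classes of quasi-pivotal structures of $\cC$.
\end{theorem}
\begin{proof}
  We extend the Drinfeld isomorphism \cite[\S8.9]{EGNO} to objects that need not be dualizable. For $z = (V, \sigma)$ and $Y \in \cC$, let $a_z(Y): Y^* \ot V \ot Y \to V$ be the morphism \eqref{eq:counit}. It is dinatural in $Y$, and $a_z(Y \ot Y') = a_z(Y') \circ (Y'^* \ot a_z(Y) \ot Y')$. For $f: X \to V$ with $X \in \cC$, put
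  \begin{equation*}
    f^{\sharp} = (f \ot X^*) \circ \coev_X,
    \qquad
    u(f) = a_z(X^*) \circ (X^{**} \ot f^{\sharp}): X^{**} \to V.
  \end{equation*}
  Dinaturality gives $u(f g) = u(f) g^{**}$. So there is a unique $u_z: V^{**} \to V$ with $u_z f^{**} = u(f)$ for all $f$, and it is natural in $z$.

  Dinaturality with respect to $\coev_Y$, whose dual is $\ev_{Y^*}$, and the zigzag identity for $Y^*$ give
  \begin{align*}
    u \bigl( a_z(Y) \circ (Y^* \ot f \ot Y) \bigr)
    & = a_z(X^* \ot Y^{**}) \circ (Y^{***} \ot X^{**} \ot f^{\sharp} \ot Y^{**}) \\
    & = a_z(Y^{**}) \circ (Y^{***} \ot u(f) \ot Y^{**}).
  \end{align*}
  This says that $u_z: z^{**} \to z$ is a morphism in $\fZ(\cC)$.

  Let $z' = (V', \sigma')$ and $f': X' \to V'$. For all $Y \in \cC$, we have
  \begin{equation*}
    a_{z \ot z'}(Y) = (V \ot a_{z'}(Y)) \circ (\sigma(Y^*)^{-1} \ot V' \ot Y),
  \end{equation*}
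  and therefore $a_{z \ot z'}(X'^*) \circ (X'^{**} \ot V \ot f'^{\sharp}) = c_{z, z'}^{-1} \circ (u(f') \ot V)$. Using this twice, the second time with the two objects interchanged, we obtain
  \begin{align*}
    u(f \ot f')
    & = c_{z, z'}^{-1} \circ a_{z' \ot z}(X^*) \circ (X^{**} \ot u(f') \ot f^{\sharp}) \\
    & = c_{z, z'}^{-1} \circ c_{z', z}^{-1} \circ (u(f) \ot u(f')).
  \end{align*}
  Thus $u$ is a monoidal natural transformation from $(-)^{**}$ to the identity functor with the monoidal constraint $(c_{z', z} \circ c_{z, z'})^{-1}$. It is invertible by Lemma~\ref{lem:auto-inv}, and $\vartheta \mapsto (\vartheta \circ u)^{-1}$ is the required bijection.
\end{proof}

\subsection{Morita equivalence}

\begin{theorem}
  \label{thm:morita}
  For tensor categories $\cC$ and $\cD$, the following are equivalent\textup{:}
  \begin{enumerate}
  \item $\fZ(\cC)$ and $\fZ(\cD)$ are equivalent as braided categories.
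  \item There is an invertible $\cC$-$\cD$-bimodule category.
  \item $\cD$ is monoidally equivalent to the category ${}_A\cC_A$ of bimodules over some algebra $A$ in $\cC$.
  \end{enumerate}
  If they hold, then $\cC$ has a quasi-pivotal structure if and only if $\cD$ has one.
\end{theorem}
\begin{proof}
  Theorem~\ref{thm:brpic} gives (1) $\Leftrightarrow$ (2). Assume (1). By Claim~\ref{claim:equiv} and Lemma~\ref{lem:comod}, $\cD$ is monoidally equivalent to $({}^E\cC^E, \square_E)$. Duality turns $E$ into an algebra $A = E^*$ in $\cC$ and gives $\cD \simeq \cD^{\op, \rev} \simeq ({}^E\cC^E)^{\op, \rev} \simeq {}_A\cC_A$.

  Assume (3). Then $\hD \simeq {}_A\hC_A$ and $A \ne 0$, so tensoring with $A$ on either side is exact and faithful. Schauenburg \cite{Sch} proved that, for such a faithfully flat algebra in a cocomplete abelian monoidal category with cocontinuous tensor product, $z \mapsto z \ot A$ is a braided equivalence from the center to the center of the category of $A$-bimodules. This gives (1). The last assertion follows from Theorem~\ref{thm:twist}.
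\end{proof}

The assumption on $k$ cannot be dropped: over general fields, (1) does not imply (2) even for fusion categories \cite{SS}.

\subsection{The Brauer-Picard group}

Let $\BrPic(\cC)$ consist of the equivalence classes of invertible $\cC$-bimodule categories. In the finite case, its group law is such that $[\cM]^{-1} [\cN]$ is the class of the category of left module functors $\cM \to \cN$ \cite{ENO1,DN}. This description remains available.

\begin{theorem}
  For invertible $\cC$-bimodule categories $\cM$ and $\cN$, the category $\Lex_{\cC}(\hM, \hN)$ of left module functors is the ind-completion of an invertible bimodule category, whose braided autoequivalence is $\alpha_{\cM}^{-1} \alpha_{\cN}$. Hence $\BrPic(\cC)$ is a group, and
  \begin{equation*}
    \BrPic(\cC) \cong \Aut_{\ot}^{\mathrm{br}}(\fZ(\cC)).
  \end{equation*}
\end{theorem}
\begin{proof}
  The actions are $(d \la H \ra d')(m) = H(m \ra d) \ra d'$. By Theorem~\ref{thm:main}, we may assume that $\cM = \cC^E$. The functor category is then ${}^E\hN$, and $\hC \simeq {}^E\hC^E$ acts from the left by cotensor product. So ${}^E\cN$ is a bimodule category by Lemmas~\ref{lem:comod} and~\ref{lem:auto-exact}.

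  Put $\bar{z} = \alpha_{\cM}^{-1} \alpha_{\cN}(z)$. As in \eqref{eq:def-f}, $\theta^{\cM}$ and $\theta^{\cN}$ give isomorphisms of left module functors $H(m \ra U\bar{z}) \to H(m) \ra Uz$, that is, isomorphisms $U\bar{z} \la H \to H \ra Uz$. They satisfy \eqref{eq:th1} by \eqref{eq:th2} for $\cM$. They satisfy \eqref{eq:th3} by the computation leading to \eqref{eq:f-mult}. By Lemma~\ref{lem:braided}, they form an $\alpha_{\cM}^{-1} \alpha_{\cN}$-structure.

  By Theorem~\ref{thm:main}, it remains to check minimality. Let $\cI \subset {}^E\hN$ be nonzero and stable. The objects $n$ with $E \la V \la n \in \cI$ for all $V \in \hC$ form a stable subcategory of $\hN$. It contains the underlying object of each $w \in \cI$, since $E \la V \la w \cong (E \ot V \ot E) \cten{E} w$. So it is all of $\hN$. As every comodule $w$ embeds in $E \la w$, we get $\cI = {}^E\hN$.
\end{proof}

The applications in \cite[Section 5]{Sh} also extend. We write $\Inv$ for the group of isomorphism classes of invertible objects.

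\begin{theorem}
  For any tensor category $\cC$, we have $\Inv(\cZ(\cC)) \cong \Aut_{\ot}(\id_{\fZ(\cC)})$, and the Rosenberg-Zelinsky sequence
  \begin{equation*}
    1 \to \Aut_{\ot}(\id_{\cC}) \to \Inv(\cZ(\cC)) \to \Inv(\cC)
    \to \Aut_{\ot}(\cC) \to \Aut_{\ot}^{\mathrm{br}}(\fZ(\cC))
  \end{equation*}
  is exact. Its maps are $\xi \mapsto (\one, \xi)$, the forgetful map, $\beta \mapsto \beta \ot (-) \ot \beta^*$ and $F \mapsto \widetilde{F}$.
\end{theorem}
\begin{proof}
  For $F = G = \id_{\cC}$, equation \eqref{eq:p-mult} says that $p$ is a half-braiding of $\beta$. Hence $J(\id_{\cC}, \id_{\cC}) = \Inv(\cZ(\cC))$, and the sequence is exact at $\Inv(\cC)$. By \eqref{eq:h-inverse}, the bijection $\Phi$ sends $(\beta, p)$ to the double braiding with $(\beta, p)$, which is multiplicative by the hexagon axioms. Exactness at the first two groups holds because the half-braidings of $\one$ are the monoidal automorphisms of $\id_{\cC}$. Exactness at $\Aut_{\ot}(\cC)$ follows from Theorem~\ref{thm:piv}.
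\end{proof}

\subsection{The center without ind-completion}

Restricting $\Phi(\beta, j)$ to $\cZ(\cC)$ gives Shimizu's original map $\Phi^0$ from $J(\id_{\cC}, (-)^{**})$ to the set of pivotal structures of $\cZ(\cC)$.

\begin{theorem}
  \label{thm:small}
  Each of the following occurs for some tensor category $\cC$\textup{:}
  \begin{enumerate}
  \item $\Phi^0$ is not injective.
  \item $\cC$ is pivotal, but $\Phi^0$ is not surjective.
  \item $\cZ(\cC)$ is pivotal, but $\cC$ has no quasi-pivotal structure.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) Let $\cC$ consist of the finite-dimensional vector spaces graded by a free group of rank two. The support of an object of $\cZ(\cC)$ is a finite set closed under conjugation, so the object sits in the trivial degree. The characters of the group give inequivalent pairs $(\one, j)$, all of which have the same image under $\Phi^0$.

  (2) Let $\cC$ consist of the finite-dimensional $\mathbb{Z}$-graded spaces, and identify $(-)^{**}$ with $\id_{\cC}$ as usual. An object of $\cZ(\cC)$ is a graded space with a graded automorphism $t$. The image of $\Phi^0$ consists of the operators $q^{\deg} t^n$ with $q \in k^{\times}$ and $n \in \mathbb{Z}$. The semisimple part $t_s$ of $t$ is also a monoidal automorphism of $\id_{\cZ(\cC)}$. If $t_s = q^{\deg} t^n$, then the one-dimensional objects of degree zero force $n = 1$. A Jordan block in degree zero now gives a contradiction.

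  (3) Let $\cB$ be the category of finite-dimensional comodules over the Hopf algebra $k \langle g^{\pm 1}, x \rangle$, where $g$ is grouplike and $\Delta(x) = x \ot 1 + g \ot x$. The square of the antipode sends $x$ to $g^{-1} x g$, so it moves the subcoalgebra spanned by $1$, $g$ and $x$. Hence the two-dimensional comodule $X$ with these matrix coefficients satisfies $X^{**} \not\cong X$. In particular, $X$ is not a direct sum of copies of $\one$.

  Let $\cB^{\boxtimes \mathbb{Z}}$ be the union of the Deligne powers of $\cB$ indexed by the finite intervals of $\mathbb{Z}$. Let $\cC = \cB^{\boxtimes \mathbb{Z}} \rtimes \mathbb{Z}$ be its crossed product with the shift \cite[\S4.15]{EGNO}. An object of $\cC$ is a finite sum $V = \bigoplus_n V_n \ot s^n$, where $V_n \in \cB^{\boxtimes \mathbb{Z}}$ and $s$ is the invertible object implementing the shift. We write $X_i$ for the copy of $X$ in the $i$-th factor.

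  An invertible object has the form $\beta = \beta_0 \ot s^n$. For large $i$ we have $\beta \ot X_i \ot \beta^* \cong X_{i + n}$, which is not isomorphic to $X_i^{**}$. So $\cC$ has no quasi-pivotal structure.

  Suppose that $V$ admits a half-braiding. Since $s \ot V \cong V \ot s$, each $V_n$ is isomorphic to all of its shifts. As it involves only finitely many factors, it is a direct sum of copies of $\one$. Now $V \ot X_0 \cong X_0 \ot V$ forces $V_n = 0$ for $n \ne 0$. Thus the underlying object of every object of $\cZ(\cC)$ is a direct sum of copies of $\one$, and the braiding is the flip. Hence $\cZ(\cC)$ is symmetric, and therefore pivotal.
\end{proof}

\end{document}
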